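\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={7in,9in},centering]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\title{Dimension Data of Reductive Subgroups in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The dimension datum of a closed subgroup $H$ of a linear algebraic group $G$ is the function $V \mapsto \dim V^H$ on rational $G$-modules. We determine all linear relations between the dimension data of reductive subgroups, connected or not, over an algebraically closed field of any positive characteristic. In particular, the dimension datum of a connected reductive subgroup determines its conjugacy class, and the data of distinct classes are linearly independent. Both statements are false in characteristic zero.
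\end{abstract}

\section{Introduction} \label{intro}

Let $G$ be a linear algebraic group over an algebraically closed field $k$, and let $H$ be a closed subgroup. The \emph{dimension datum} of $H$ is the function
\[ d_H \colon V \longmapsto \dim V^H \]
on finite-dimensional rational $G$-modules. There are two basic questions about this invariant for reductive subgroups $H$. The first, studied by Larsen and Pink \cite{LP}, is how much of $H$ can be recovered from $d_H$. The second, raised by Langlands \cite{Lan}, is whether distinct dimension data are linearly independent.

Both questions were posed in characteristic zero. Larsen and Pink proved that a connected semisimple subgroup of $\mathrm{GL}_n(\mathbb{C})$ is determined by its datum up to isomorphism, and up to conjugacy if it is irreducible, but not up to conjugacy in general. An, Yu and Yu \cite{AYY} showed that even the isomorphism type of a connected reductive subgroup is not determined: $\mathrm{SL}_{4n+2}(\mathbb{C})$ has subgroups $\mathrm{GL}_{2n+1}$ and $\mathrm{Sp}_{2n} \times \mathrm{SO}_{2n+2}$ with the same datum. Linear independence fails too, and the relations are analysed in \cite{Yu}. These works rest on the Weyl integration formula. In positive characteristic $\dim V^H$ is not a function of the character of $V$, so that method does not apply.

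In this paper we answer both questions in positive characteristic, where we know of no earlier answer for subgroups of positive dimension. From now on $k$ has characteristic $p>0$. There is no restriction on $p$ or on $G$, and reductive groups are not assumed to be connected.

\begin{thm} \label{main}
Let $H_1, \ldots, H_n$ be reductive subgroups of $G$ whose identity components are pairwise non-conjugate. Then $d_{H_1}, \ldots, d_{H_n}$ are linearly independent. In particular, two connected reductive subgroups of $G$ with the same dimension datum are conjugate.
\end{thm}

Relations do occur among disconnected subgroups. For example, if $T$ is a maximal torus of $\mathrm{PGL}_2$ with normaliser $T\langle w \rangle$, then $2d_{T\langle w \rangle} - d_T = 2d_{\langle w \rangle} - d_1$. To describe all relations we need two definitions. We call an algebraic group $S$ \emph{primary} if $S^\circ$ is semisimple (possibly trivial) and $S/S^\circ$ is a $p$-group. We call $E$ \emph{hypo-elementary} if it has a closed normal primary subgroup $S$ such that $E/S$ is the direct product of a torus and a cyclic group of order prime to $p$. Every connected reductive group is hypo-elementary, and for finite groups the term has its usual meaning.

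\begin{thm} \label{basis}
As $E$ runs over representatives of the conjugacy classes of hypo-elementary subgroups of $G$, the functions $d_E$ form a basis of the $\mathbb{Q}$-vector space spanned by the dimension data of all reductive subgroups of $G$.
\end{thm}

The proof gives a recursion for the expansion of any $d_H$ in this basis. When $G$ is finite, Theorem \ref{basis} amounts to Conlon's theorem on permutation modules \cite{Con}. Closest to Theorem \ref{main} in positive characteristic is a result of Lond and Martin \cite{LM}, that connected semisimple subgroups with a common maximal unipotent subgroup are conjugate. We do not use their result, but we too detect semisimple subgroups through their unipotent subgroups.

Our first corollary says that the module structure of the coordinate ring of $G/H$ determines its ring structure.

\begin{cor} \label{correg}
Let $H$ and $K$ be connected reductive subgroups of $G$. If $k[G/H]$ and $k[G/K]$ are isomorphic as $G$-modules, then $G/H$ and $G/K$ are isomorphic as $G$-varieties.
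\end{cor}

By Theorem \ref{main}, reductive subgroups with equal data may be assumed to have the same identity component. When this is semisimple, equality of the data is decided by a count. The case $S=1$ below covers all finite subgroups of $G$.

\begin{cor} \label{corcount}
Let $H$ and $K$ be closed subgroups of $G$ with the same semisimple identity component $S$. Then $d_H = d_K$ if and only if, for every conjugacy class $\mathcal{C}$ of finite hypo-elementary subgroups of $N_G(S)/S$,
\[ \frac{|\{L \in \mathcal{C} : L \leq H/S\}|}{|H/S|} = \frac{|\{L \in \mathcal{C} : L \leq K/S\}|}{|K/S|}. \]
\end{cor}

Finally, the coincidences between connected subgroups found in \cite{AYY,LP} disappear modulo almost every prime.

\begin{cor} \label{corzero}
Let $\mathbf{H}_1, \ldots, \mathbf{H}_n$ be pairwise non-conjugate connected reductive subgroups of a linear algebraic group $\mathbf{G}$ over $\overline{\mathbb{Q}}$. Choose models for these groups and inclusions over $\mathcal{O}[1/m]$, where $\mathcal{O}$ is the ring of integers of a number field. Then at all but finitely many primes of $\mathcal{O}$, the geometric fibres of the $\mathbf{H}_i$ have linearly independent dimension data.
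\end{cor}

Some hypothesis on the subgroups is needed in Theorem \ref{main}, since a connected group has the same datum as its Borel subgroups. It is also necessary, for general $G$, to allow modules that are not completely reducible. Indeed, if $H^1(\mathrm{SL}_2,W) \neq 0$ then $W \rtimes \mathrm{SL}_2$ has non-conjugate Levi subgroups, and these have the same fixed points on every simple module.

\section{Notation} \label{nota}

Algebraic groups are smooth and affine, and are identified with their groups of $k$-points. The one exception is the Frobenius kernel $G_r$, which is a normal subgroup scheme of $G$. A group $H$ is \emph{reductive} if $H^\circ$ is reductive, so finite groups are included. All modules are rational, and those denoted by $V$ or $W$ are finite-dimensional. For an $S$-module $A$ we write $[S,A]$ for the span of the elements $ga-a$ with $g \in S$ and $a \in A$.

We regard $k[G/H]$ as the algebra of right $H$-invariant regular functions on $G$, with $G$ acting by left translation. Frobenius reciprocity gives
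\begin{equation} \label{frob}
\Hom_G(V^*,k[G/H]) \cong (V \otimes k[G/H])^G \cong V^H .
\end{equation}
Since dimension data take integer values, their linear independence over $\mathbb{C}$ is equivalent to the absence of relations with integer coefficients.

Let $q = p^r$. The Frobenius twist $A^{[q]}$ of a module $A$ is obtained by raising all matrix coefficients to the power $q$. Twisting commutes with tensor products, and it does not change the dimension of the fixed space of any subgroup. If $A$ is a reduced $k$-algebra on which a group acts, then the subalgebra $A^q = \{f^q : f \in A\}$ is isomorphic to $A^{[q]}$ as a module. We have $k[G]^{G_r} = k[G]^q$; see \cite[I.9]{Jan}.

A primary group is generated by its unipotent elements. Hence the normal subgroup $S$ in the definition of a hypo-elementary group $E$ is the subgroup generated by all unipotent elements of $E$. We denote it by $E^u$.

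For a finite group $F$, let $\mu$ be the M\"obius function of its lattice of subgroups. For a $kF$-module $W$ we put
\[ e_F(W) = \sum_{L \leq F} |L| \, \mu(L,F) \dim W^L . \]

We use two elementary facts without comment. First, finitely generated subgroups of a unipotent algebraic group over $k$ are finite $p$-groups. Second, a torus $T$ is uniquely $p$-divisible as an abstract group, so every extension of a finite $p$-group by $T$ splits.

\section{Preliminaries} \label{prelims}

We begin with the standard consequences of Haboush's theorem \cite{Hab}.

\begin{lem}[{\cite[Appendix to Chapter 1]{MFK}, \cite{Ric}}] \label{git}
Let a reductive group $S$ act on an affine variety $X$.
\begin{enumerate}
\item[\normalfont(i)] The algebra $k[X]^S$ is finitely generated, and it separates disjoint closed $S$-stable subsets.
\item[\normalfont(ii)] If $Y \subseteq X$ is closed and $S$-stable and $f \in k[Y]^S$, then $f^{p^a}$ is the restriction of an element of $k[X]^S$ for some $a \geq 0$.
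\item[\normalfont(iii)] If $S$ is a closed subgroup of $G$, then $G/S$ is affine.
\end{enumerate}
\end{lem}

The next lemma turns a numerical relation into an isomorphism of modules. It relies on the following theorem of Auslander \cite{Aus}: finite-dimensional modules $W$, $W'$ over a finite-dimensional algebra are isomorphic if $\dim \Hom(V,W) = \dim \Hom(V,W')$ for all finite-dimensional modules $V$.

\begin{lem} \label{iso}
Let $(H_i)$ and $(K_j)$ be finite families of closed subgroups of $G$ with $\sum_i d_{H_i} = \sum_j d_{K_j}$. Then the $G$-modules $A = \bigoplus_i k[G/H_i]$ and $B = \bigoplus_j k[G/K_j]$ are isomorphic.
\end{lem}

\begin{proof}
Write $k[G]$ as the union of finite-dimensional subcoalgebras $C_1 \subseteq C_2 \subseteq \cdots$. The $G$-modules with matrix coefficients in $C_n$ are the modules for the finite-dimensional algebra $\Lambda_n = C_n^*$. Let $A(n)$ and $B(n)$ be the largest submodules of $A$ and $B$ of this kind. They are finite-dimensional by \eqref{frob}, because $A(n) \cong \Hom_G(\Lambda_n,A)$ and similarly for $B$. For a $\Lambda_n$-module $V$ we have $\Hom_G(V,A(n)) = \Hom_G(V,A)$, and likewise for $B$. So \eqref{frob} and Auslander's theorem show that the set $I_n$ of $G$-isomorphisms $A(n) \to B(n)$ is non-empty.

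The sets $I_n$ form an inverse system under restriction. For $m \geq n$, the image of $I_m$ in $I_n$ is a coset of the image of $\Aut_G A(m)$ in $\Aut_G A(n)$. As $m$ grows, the latter images form a descending chain of closed subgroups of an algebraic group, so they stabilise. Thus the system satisfies the Mittag-Leffler condition, and its inverse limit is non-empty. An element of the limit is an isomorphism $A \to B$.
\end{proof}

We next collect the properties of $e_F$. We use Conlon's theorem in the following form (\cite{Con}; see also \cite[\S 81]{CR}): if every hypo-elementary subgroup of a finite group $F$ has equally many fixed points on two finite $F$-sets, then the two permutation $kF$-modules are isomorphic. The element $\omega$ in the proof is a multiple of the Burnside ring idempotent in \cite{Gl}.

\begin{lem} \label{mobius}
Let $F$ be a finite group and $W$ a $kF$-module.
\begin{enumerate}
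\item[\normalfont(i)] We have $|F| \dim W^F = \sum_{L \leq F} e_L(W)$.
\item[\normalfont(ii)] If $W$ is a direct sum of modules induced from proper subgroups of $F$, then $e_F(W)=0$.
\item[\normalfont(iii)] If $F$ is not hypo-elementary, then $e_F(W)=0$.
\item[\normalfont(iv)] If no element of a subgroup $K \leq F$ generates $F$, then $\sum_{L \leq F} \mu(L,F) |L \cap K| = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is M\"obius inversion. For the rest, recall that $\sum_{Q \leq L \leq F} \mu(L,F) = 0$ for every proper subgroup $Q$. Summing this over $Q = \langle x \rangle$ for $x \in K$ gives (iv).

Consider the virtual $F$-set $\omega = \sum_L |L| \mu(L,F) [F/L]$, and write it as a difference $[\Omega_+] - [\Omega_-]$ of finite $F$-sets. Since $|L| \cdot |(F/L)^Q|$ is the number of $g \in F$ with $g^{-1}Qg \leq L$, each proper subgroup $Q$ has equally many fixed points on $\Omega_+$ and $\Omega_-$. Moreover,
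\[ e_F(W) = \dim \Hom_F(k\Omega_+,W) - \dim \Hom_F(k\Omega_-,W). \]
Now (iii) follows from Conlon's theorem. A finite set with a group action is determined by the numbers of fixed points of subgroups, so $\Omega_+$ and $\Omega_-$ are isomorphic on restriction to any proper subgroup. Hence (ii) follows from Frobenius reciprocity.
\end{proof}

The last lemma is well known for finite groups and for connected reductive groups. We need it for arbitrary algebraic groups, and we adapt Brauer's argument for finite groups.

\begin{lem} \label{traces}
Let $s$ and $t$ be elements of finite order prime to $p$ in an algebraic group $M$. If $s$ and $t$ have the same trace on every finite-dimensional $M$-module, then they are conjugate.
\end{lem}

\begin{proof}
Suppose first that $M$ is reductive. The classes of the semisimple elements $s$ and $t$ are closed \cite[9.2]{Bor}. By Lemma \ref{git}(i), it is enough to show that $f(s)=f(t)$ for every class function $f \in k[M]$. Choose a module $V$ of which $f$ is a matrix coefficient, and let $\Lambda \subseteq \mathrm{End}(V)$ be the algebra spanned by the image of $M$. Then $f$ is given by a linear form on $\Lambda$ vanishing on the span $[\Lambda,\Lambda]$ of the commutators $xy-yx$.

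The image of $s-t$ in $\Lambda$ has trace zero on every simple $\Lambda$-module, so it equals $c+n$ with $c \in [\Lambda,\Lambda]$ and $n \in \rad \Lambda$. The $p$th power map preserves $[\Lambda,\Lambda]$ and is additive modulo this subspace. Choose a power $q$ of $p$ with $n^q=0$, $s^q=s$ and $t^q=t$. Then
\[ s-t = s^q-t^q \equiv (c+n)^q \equiv c^q + n^q \equiv 0 \pmod{[\Lambda,\Lambda]}, \]
and so $f(s)=f(t)$.

In general, let $R$ be the unipotent radical of $M^\circ$. By the reductive case we may assume that $t \in sR$. Then $\langle s,t \rangle \cap R$ has finite index in $\langle s,t \rangle$, so it is finitely generated and hence a finite $p$-group. Both $\langle s \rangle$ and $\langle t \rangle$ are complements to it. By the Schur--Zassenhaus theorem there is $u \in R$ with $utu^{-1} \in \langle s \rangle \cap sR = \{s\}$.
\end{proof}

\section{Strategy for the proofs of Theorems \ref{main} and \ref{basis}} \label{strat}

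Theorem \ref{basis} has two halves: linear independence (Theorem \ref{indep}) and spanning (Theorem \ref{span}).

For independence, Lemma \ref{iso} converts a linear relation into an isomorphism between sums of coordinate rings. This isomorphism need not respect multiplication, so we must read geometric information from the module structure alone. Theorem \ref{fixed} does this for the fixed point set of a primary subgroup $S$. It allows us to pass from a relation in $G$ to a relation in $N_G(S)/S$, in the way that the Brauer construction is used for $p$-subgroups of finite groups \cite{Bro}. If $S$ is as large as possible, only diagonalisable subgroups occur in the new relation, and these can be separated by characters.

For spanning, we use Lemma \ref{mobius} to express the datum of a subgroup that is not hypo-elementary in terms of the data of its proper subgroups. Keeping track of the terms of largest dimension then yields Theorem \ref{main}.

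\section{Proof of Theorem \ref{fixed}: fixed points of primary groups} \label{secfixed}

The result of this section is where the theory departs from characteristic zero. There, complete reducibility forces $A^S \cap [S,A] = 0$ for every module $A$ of a reductive group $S$.

\begin{thm} \label{fixed}
Let a primary group $S$ act on an affine variety $X$. Then for every sufficiently large power $q$ of $p$ and every $f \in k[X]^S$,
\[ f^q \in [S,k[X]] \quad \Longleftrightarrow \quad f \text{ vanishes on } X^S . \]
\end{thm}

\begin{proof}
Put $A = k[X]$. Every element of $[S,A]$ vanishes on $X^S$, which gives one implication. For the other, note that $A^S \cap [S,A]$ is an ideal of $A^S$, and that $A^S$ is Noetherian by Lemma \ref{git}(i). It therefore suffices to show that if $f \in A^S$ vanishes on $X^S$, then some power of $f$ lies in $[S,A]$.

We first replace $S$ by a finite $p$-group. Let $B$ be a Borel subgroup of $S^\circ$, with unipotent radical $U$ and a maximal torus $T$. The stabiliser in $S$ of the pair $(B,T)$ is an extension of $S/S^\circ$ by $T$. Let $P_0$ be a complement to $T$ in it, so that $S = S^\circ P_0$.

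We claim that $f$ vanishes at every point $x \in X$ fixed by $UP_0$. Embed $X$ as a closed $S$-stable subset of an $S$-module $V$, and write $x = \sum_\chi x_\chi$ as a sum of $T$-weight vectors. Each $x_\chi$ is fixed by $U$, so only dominant weights occur. Let $\lambda$ be the sum of the positive coroots. Since $S^\circ$ is semisimple, $\langle \chi,\lambda \rangle > 0$ for every non-zero dominant weight $\chi$. Hence
\[ x_0 = \lim_{t \to 0} \lambda(t) x \in X. \]
The vector $x_0$ is fixed by $B$, and therefore by $S^\circ$. It is also fixed by $P_0$, because $P_0$ fixes $x$ and normalises $T$. Thus $x_0 \in X^S$ and $f(x) = f(x_0) = 0$, as claimed.

Since $X$ is Noetherian, $X^{UP_0} = X^P$ for some finitely generated subgroup $P$ of $UP_0$. This $P$ is a finite $p$-group. We now use the familiar description of the zeros of the relative trace ideal (compare \cite{Fl}). For $Q \leq P$ and $a \in A^Q$, let $\tr_Q^P(a) = \sum_{g \in P/Q} ga$, and consider the ideal
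\[ J = \sum_{Q < P} \tr_Q^P(A^Q) \]
of $A^P$, the sum being over proper subgroups. Modulo $[S,A]$ we have $\tr_Q^P(a) \equiv |P:Q| \, a = 0$, so $J \subseteq [S,A]$.

Suppose that $x \in X$ has stabiliser $Q \neq P$ in $P$. Choose $b \in A$ with value $1$ at $x$ and value $0$ on the rest of the orbit $Px$. Then $a = \prod_{g \in Q} gb$ lies in $A^Q$ and has the same values as $b$ on $Px$. Hence $\tr_Q^P(a)(x) = 1$. So all common zeros of $J$ in $X$ lie in $X^P$, where $f$ vanishes. The algebra $A^P$ is finitely generated and $X \to X/P$ is surjective, so the Nullstellensatz shows that some power of $f$ lies in $J$.
\end{proof}

\section{Proof of Theorem \ref{indep}: linear independence} \label{secindep}

\begin{thm} \label{indep}
The dimension data of pairwise non-conjugate hypo-elementary subgroups of $G$ are linearly independent.
\end{thm}

We first treat subgroups $E$ with $E^u=1$.

\begin{lem} \label{diag}
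Let $D_1, \ldots, D_n$ be pairwise non-conjugate closed subgroups of an algebraic group $M$, each the direct product of a torus and a cyclic group of order prime to $p$. Then their dimension data, as functions on $M$-modules, are linearly independent.
\end{lem}

\begin{proof}
Suppose that $\sum_i c_i d_{D_i} = 0$, where we may assume that every $c_i$ is non-zero. Order the subgroups so that $D_1$ has the largest dimension and, subject to this, the most components. Then $D_1$ is not conjugate to a subgroup of $D_i$ for any $i>1$.

We first find a single element that detects this. Write $D_1 = \mathbb{G}_m^r \times C$ with $C$ cyclic, and choose distinct primes $\ell_1, \ldots, \ell_r$ not dividing $p|C|$. Let $C_m$ be the product of $C$ and the subgroups of order $\ell_j^m$ in the $j$th factor $\mathbb{G}_m$, for $1 \leq j \leq r$. The groups $C_m$ are cyclic and form an increasing chain with dense union. For $i>1$ the closed sets $\{g \in M : gC_mg^{-1} \leq D_i\}$ form a descending chain with empty intersection, so they are empty for large $m$. Hence some $s \in D_1$ of finite order is not conjugate into any $D_i$ with $i>1$.

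Fix an isomorphism $\iota$ from the group of roots of unity in $k$ to the group of complex roots of unity of order prime to $p$. For an $M$-module $V$ and an element $g \in M$ of finite order prime to $p$, let $\beta_V(g)$ be the sum of the images under $\iota$ of the eigenvalues of $g$ on $V$. The complex span $\mathcal{R}$ of these Brauer characters is an algebra of functions closed under complex conjugation. Let $X(D_i)$ be the character group of $D_i$. Elements of finite order are dense in $D_i$, so $\chi \mapsto \iota \circ \chi$ identifies $\mathbb{C}[X(D_i)]$ with an algebra of functions on them. Restriction gives a homomorphism $\res_i \colon \mathcal{R} \to \mathbb{C}[X(D_i)]$. Let $\tau_i(f)$ be the coefficient of the trivial character in $\res_i f$. Then $\tau_i(\beta_V) = d_{D_i}(V)$, and so $\sum_i c_i \tau_i = 0$ on $\mathcal{R}$.

We claim that for each $i>1$ there is $f_i \in \ker \res_i$ with $f_i(s) \neq 0$. If not, evaluation at $s$ factors through a homomorphism $\res_i \mathcal{R} \to \mathbb{C}$. Let $V$ be a faithful $M$-module, and let $\chi_1, \ldots, \chi_N$ be its $D_i$-weights with multiplicity; they generate $X(D_i)$. The elementary symmetric functions of the $\chi_j$, and of the $\chi_j^{-1}$, are characters of exterior powers of $V$ and $V^*$. Hence $\mathbb{C}[X(D_i)]$ is integral over $\res_i \mathcal{R}$, and our homomorphism extends to $y \colon \mathbb{C}[X(D_i)] \to \mathbb{C}$. Comparing elementary symmetric functions shows that the $y(\chi_j)$ are the images under $\iota$ of the eigenvalues of $s$ on $V$. Therefore $y$ is evaluation at an element $t \in D_i$ of finite order prime to $p$. Now $\beta_W(s) = \beta_W(t)$ for all $W$. Applying this to exterior powers, we see that $s$ and $t$ have the same eigenvalues on every module. They are conjugate by Lemma \ref{traces}, contrary to the choice of $s$. This proves the claim.

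Put $f = \prod_{i>1} f_i$. Then $\tau_i(f \bar f) = 0$ for $i>1$. On the other hand, $\tau_1(f \bar f)$ is the sum of the squared absolute values of the coefficients of $\res_1 f$, which is positive because $f(s) \neq 0$. Hence $c_1=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Suppose that $\sum_{i=1}^n c_i d_{E_i} = 0$, where the $c_i$ are non-zero integers and the $E_i$ are pairwise non-conjugate hypo-elementary subgroups. The varieties $X_i = G/E_i$ are affine by Lemma \ref{git}(iii). Put $A_i = k[X_i]$. By Lemma \ref{iso}, there is an isomorphism of $G$-modules
\begin{equation} \label{modiso}
\bigoplus_{c_i>0} A_i^{\oplus c_i} \;\cong\; \bigoplus_{c_i<0} A_i^{\oplus (-c_i)} .
\end{equation}

Among the groups $E_i^u$ choose one, $S$ say, of largest dimension and, subject to this, with the most components. Let $N = N_G(S)$, and let $I$ be the non-empty set of indices $i$ for which $E_i^u$ is conjugate to $S$. Replacing subgroups by conjugates, we may assume that $E_i^u = S$ for $i \in I$.

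The group $S$ fixes $gE_i$ if and only if $g^{-1}Sg \leq E_i$. As $S$ is generated by unipotent elements, this means that $g^{-1}Sg \leq E_i^u$, and then equality holds by the choice of $S$. Thus $X_i^S$ is empty for $i \notin I$, and is the closed subvariety $N/E_i$ of $X_i$ for $i \in I$.

Choose $q = p^r$ so large that the conclusion of Theorem \ref{fixed} holds for all the $X_i$. For any $G$-module $A$, define
\[ \Phi(A) = \text{the image of } (A^{G_r})^S \text{ in } A/[S,A] . \]
This is an additive functor from $G$-modules to $N$-modules. Since $k[G]^{G_r} = k[G]^q$ and $q$th roots are unique, we have $(A_i^{G_r})^S = \{ f^q : f \in A_i^S \}$. By Theorem \ref{fixed}, restriction of functions to $X_i^S$ therefore induces an isomorphism of $N$-modules
\[ \Phi(A_i) \cong \{ (f|_{X_i^S})^q : f \in A_i^S \} . \]
In particular, $\Phi(A_i)=0$ for $i \notin I$.

Now let $i \in I$ and put $R_i = k[N/E_i]$, on which $S$ acts trivially. Applying Lemma \ref{git}(ii) to finitely many generators of each $R_i$, we find a power $q'$ of $p$ such that
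\[ R_i^{q'} \subseteq \Phi(A_i) \subseteq R_i \qquad (i \in I). \]
For any $N/S$-module $W$ it follows that
\[ (W^{[q']} \otimes R_i^{q'})^N \subseteq (W^{[q']} \otimes \Phi(A_i))^N \subseteq (W^{[q']} \otimes R_i)^N . \]
The left-hand space is isomorphic to the fixed space of $N$ on $(W \otimes R_i)^{[q']}$, and so has dimension $\dim W^{E_i}$ by \eqref{frob}. The right-hand space has dimension $\dim (W^{[q']})^{E_i} = \dim W^{E_i}$. Hence the middle space has this dimension as well.

Apply the additive functor $A \mapsto (W^{[q']} \otimes \Phi(A))^N$ to \eqref{modiso} and compare dimensions. We obtain
\[ \sum_{i \in I} c_i \dim W^{E_i/S} = 0 \]
for every $N/S$-module $W$. The subgroups $E_i/S$ with $i \in I$ are pairwise non-conjugate in $N/S$, so this contradicts Lemma \ref{diag}.
\end{proof}

\section{Proof of Theorem \ref{span}: reduction to hypo-elementary subgroups} \label{secspan}

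A reductive group $H$ acts by conjugation on the torus $H^\circ/[H^\circ,H^\circ]$. Let $\kappa(H)$ be the reciprocal of the order of the finite group of automorphisms that it induces.

\begin{thm} \label{span}
Let $H$ be a reductive group. Then there are hypo-elementary subgroups $E_1, \ldots, E_m$ of $H$ and rational numbers $a_1, \ldots, a_m$ such that
\[ \dim V^H = \sum_j a_j \dim V^{E_j} \ \text{ for every $H$-module $V$}, \qquad \text{and} \qquad \sum_{j \,:\, E_j^\circ = H^\circ} a_j = \kappa(H). \]
\end{thm}

\begin{proof}
Let $S = [H^\circ,H^\circ]$. We have $V^H = (V^S)^{H/S}$, and the preimage of a hypo-elementary subgroup of $H/S$ is hypo-elementary. So we may assume that $H^\circ = T$ is a torus. The identity component of every closed subgroup of $H$ is then a torus, and by Noetherian induction we may assume the result for all proper closed subgroups. We regard dimension data as functions on $H$-modules. There are three cases.

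First suppose that $T$ is not central in $H$. There is a finite subgroup $F$ with $H = TF$. Indeed, the class of the extension is killed by $|H/T|$ and $T$ is divisible, so the class comes from a finite torsion subgroup of $T$. Choose $F$ minimal with this property. Let $T_1$ be the image of the endomorphism $\nu \colon t \mapsto \prod_{g \in F} gtg^{-1}$ of $T$. It is a subtorus centralised by $F$, so $T_1 \neq T$.

For an $H$-module $V$ we have $V^{T_1} = V^T \oplus W$, where $W$ is the sum of the weight spaces for the non-trivial characters $\chi$ of $T$ that are trivial on $T_1$. No such $\chi$ is fixed by $F$, as otherwise $\chi^{|F|} = \chi \circ \nu = 1$. Thus $W$ is a direct sum of $F$-modules induced from proper subgroups. By Lemma \ref{mobius}(ii) we have $e_F(V^T) = e_F(V^{T_1})$, that is,
\begin{equation} \label{rec1}
|F| \, d_H = - \sum_{L < F} |L| \mu(L,F) \, d_{TL} + \sum_{L \leq F} |L| \mu(L,F) \, d_{T_1L} .
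\end{equation}
All subgroups on the right are proper, by the minimality of $F$, so we may substitute their expansions. The groups $T_1L$ contribute no subgroup with identity component $T$. Let $K = C_F(T)$, a proper subgroup of $F$, and note that $\kappa(TL) = |L \cap K|/|L|$. By Lemma \ref{mobius}(iv), the coefficients of the subgroups with identity component $T$ in the resulting expansion of $d_H$ have sum
\[ -\frac{1}{|F|} \sum_{L<F} \mu(L,F) |L \cap K| = \frac{|K|}{|F|} = \kappa(H). \]

Next suppose that $T$ is central and that $F = H/T$ is not hypo-elementary. Write $\tilde L$ for the preimage in $H$ of $L \leq F$. Lemma \ref{mobius}(iii), applied to $V^T$, gives
\begin{equation} \label{rec2}
|F| \, d_H = - \sum_{L<F} |L| \mu(L,F) \, d_{\tilde L},
\end{equation}
and again we substitute. Here $\kappa(\tilde L) = 1$ for all $L$. As $F$ is not cyclic, Lemma \ref{mobius}(iv) with $K=F$ shows that the required sum of coefficients is $1 = \kappa(H)$.

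Finally, suppose that $T$ is central and $H/T$ is hypo-elementary. The preimage of the normal Sylow $p$-subgroup of $H/T$ has the form $T \times P$ with $P$ a finite $p$-group. Since $P$ is the set of $p$-elements of $T \times P$, it is normal in $H$. The identity component of $H/P$ is a central torus, with cyclic quotient of order prime to $p$. Tori are divisible, so $H/P$ is the direct product of this torus and a cyclic group. Thus $H$ is itself hypo-elementary, and we take $E_1=H$ and $a_1=1$.
\end{proof}

Theorem \ref{basis} is the combination of Theorems \ref{indep} and \ref{span}, and \eqref{rec1} and \eqref{rec2} are the recursion mentioned in Section \ref{intro}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sum_i c_i d_{H_i} = 0$. We may assume that every $c_i$ is non-zero and that $H_1$ has the largest dimension. Expand each $d_{H_i}$ by Theorem \ref{span}, and add up the coefficients in the relation of all $d_E$ with $E^\circ$ conjugate to $H_1^\circ$. By Theorem \ref{indep} the total is zero. If $E \leq H_i$ is such a subgroup, then $E^\circ = H_i^\circ$ by dimension, and so $i=1$. The total is therefore $c_1 \kappa(H_1) \neq 0$, a contradiction.
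\end{proof}

\section{Corollaries} \label{cors}

In the situation of Corollary \ref{correg}, we have $d_H = d_K$ by \eqref{frob}. Theorem \ref{main} shows that $H$ and $K$ are conjugate, and the corollary follows.

\begin{proof}[Proof of Corollary \ref{corcount}]
Put $M = N_G(S)/S$. For a finite subgroup $L$ of $M$, let $\tilde L$ be its preimage in $N_G(S)$, and define a function on $G$-modules by $\varepsilon_L(V) = e_L(V^S)$. It depends only on the $M$-class of $L$. By parts (i) and (iii) of Lemma \ref{mobius},
\[ d_H = \frac{1}{|H/S|} \sum_L \varepsilon_L , \]
where $L$ runs over the hypo-elementary subgroups of $H/S$. The same holds for $K$. It therefore suffices to show that the $\varepsilon_L$ are linearly independent as $L$ runs over representatives of the classes of finite hypo-elementary subgroups of $M$.

For these $L$ the groups $\tilde L$ are hypo-elementary. They are pairwise non-conjugate in $G$, since an element conjugating one to another normalises $S$. So the $d_{\tilde L}$ are linearly independent by Theorem \ref{indep}. Subgroups of a finite hypo-elementary group are hypo-elementary, and $\varepsilon_L$ is the sum of $|L| \, d_{\tilde L}$ and a combination of the $d_{\tilde Q}$ with $Q<L$. Hence the $\varepsilon_L$ are linearly independent too.
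\end{proof}

\begin{proof}[Proof of Corollary \ref{corzero}]
After inverting finitely many more primes, the models are smooth and the fibres of the $\mathbf{H}_i$ are connected reductive closed subgroups of the fibres of $\mathbf{G}$. For $i \neq j$, the assertion that $\mathbf{H}_i$ and $\mathbf{H}_j$ are conjugate is a first-order sentence in the language of fields, with parameters in $\mathcal{O}[1/m]$. It is false over $\overline{\mathbb{Q}}$. By quantifier elimination for algebraically closed fields, it is false over the algebraic closures of all but finitely many residue fields. Theorem \ref{main} applies at the remaining primes.
\end{proof}

\end{document}
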